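\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{flushleft}
{\large\textbf{Product-free sets in distal groups without Ruzsa calculus}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract:} A subset of a group is `product-free' if it contains no solution of $xy=z$. Stonestrom proved that, for a group $G$ definable in a distal structure, there are $c>0$ and $\varepsilon\in(0,1)$ for which any non-empty finite $X\subseteq G$ other than $\{1\}$ has a product-free subset with at least $\varepsilon|X|^{c+1}/|X^2|^c$ elements. We give a simpler proof. It is a single count, based on the identity $(gx)(yh)=g(xy)h$, and it uses only the Cauchy--Schwarz inequality and the strong Erd\H{o}s--Hajnal property of the relation $xy=z$.

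\medskip
\noindent\textbf{Notation:} For subsets $X,Y$ of a group and an element $t$, we write $XY=\{xy:x\in X,\ y\in Y\}$, $X^2=XX$ and $Xt=X\{t\}$. Cartesian products are always written with $\times$. A `box' in a group is a set $U\times V\times W$, where $U,V,W$ are finite, possibly empty, subsets of the group.
\par}

\section{Introduction}
Erd\H{o}s \cite{erdos} showed that from any $n$ non-zero integers one can select at least $n/3$ that form a sum-free set. Babai and S\'os \cite{babai_sos} asked whether non-trivial finite groups likewise have product-free subsets of density bounded away from zero. Gowers \cite{gowers} showed that they do not: the density is at most $m^{-1/3}$, where $m$ is the least degree of a non-trivial complex representation. Nikolov and Pyber \cite{nikolov_pyber} later gave a lower bound of order $1/m$.

Stonestrom \cite[Theorem 3.3]{stonestrom} proved that the answer becomes positive inside a fixed group definable in a distal structure, and not only for subgroups. In such a group, any non-empty finite set $X\neq\{1\}$ has a product-free subset of density at least $\varepsilon/k^c$, where $k=|X^2|/|X|$. That proof has four stages. A theorem of Petridis \cite{petridis} replaces $X$ by a subset of small tripling. The strong Erd\H{o}s--Hajnal property of the relation $x_1x_2x_3=y_1y_2y_3$ is iterated to find large sets $U,V,W$ with $UVW$ small. An averaging argument merges these into one large set $Z$ with $Z^{-1}ZZ^{-1}$ small. Finally, a second averaging argument and Ruzsa's triangle inequality give a product-free translate of $Z$ containing many elements of $X$.

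We prove the same theorem without constructing any small product set. The starting point is that, whenever $UV\cap W=\varnothing$, the set
\[
\{x: gx\in U,\ xh\in V,\ gxh\in W\}
\]
is already product-free, for all $g$ and $h$. It therefore suffices to catch many of the triples $(gx,xh,gxh)$, with $g,x,h\in X$, in a box containing no solution of $uv=w$, and a greedy covering does this. Neither Petridis' theorem nor Ruzsa's inequality is needed, and small sets require no separate treatment. The one result we quote is the theorem of Chernikov and Starchenko that is also the model-theoretic input of \cite{stonestrom}, and we need it only for the graph of multiplication.

\section{Preliminaries}
\subsection{Approximate groups}
The `doubling constant' of a non-empty finite subset $X$ of a group is $|X^2|/|X|$; it is at least $1$. A `$k$-approximate group' is a symmetric set $X$ containing $1$ such that $k$ or fewer translates of $X$ cover $X^2$. A finite one thus has doubling constant at most $k$. We will use the following standard estimate.

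\begin{fact}\label{fact:cs}
If $X$ has size $N$ and doubling constant $k$, then for some $t\in X$ at least $N^2/k$ pairs $(x,h)\in X\times X$ satisfy $xh\in Xt$.
\end{fact}
\begin{proof}
The $N^2$ pairs in $X\times X$ have $kN$ distinct products. By Cauchy--Schwarz, the equation $xh=yt$ therefore has at least $N^4/(kN)$ solutions with $x,h,y,t\in X$. Some value of $t$ occurs in at least $N^2/k$ of them, and $y$ is determined by $x,h,t$.
\end{proof}

\subsection{Distal structures}
Distality was introduced by Simon \cite{simon}; examples of distal structures include the o-minimal structures and the $p$-adic fields. It enters our argument only through a combinatorial property of definable relations. Let $R\subseteq X_1\times\dots\times X_r$.

\begin{definition}
A product $U_1\times\dots\times U_r$ of sets $U_i\subseteq X_i$ is `homogeneous' for $R$ if $R$ holds at all of its points or at none of them. The relation $R$ has the `strong Erd\H{o}s--Hajnal property', with constant $\delta\in(0,1)$, if every product of finite sets $U_i\subseteq X_i$ contains a homogeneous product of sets $U_i'\subseteq U_i$ with $|U_i'|\geqslant\delta|U_i|$ for all $i$.
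\end{definition}

The following is due to Chernikov and Starchenko \cite[Corollary 4.5]{chernikov_starchenko}; we use it in the form given in \cite[Fact 2.7]{stonestrom}.

\begin{fact}\label{fact:seh}
If $R$ is definable in a distal structure, then $R$ has the strong Erd\H{o}s--Hajnal property with some constant $\delta\in(0,1)$.
\end{fact}

\section{Main Result}
Let $G$ be any group in which the ternary relation $R(u,v,w)\equiv uv=w$ has the strong Erd\H{o}s--Hajnal property, say with constant $\delta$. By Fact \ref{fact:seh}, this includes all groups definable in distal structures. From now on `homogeneous' refers to $R$.

The first lemma is the standard iteration by which regularity lemmas are derived from large homogeneous products; compare \cite{fglnp}, \cite{fox_pach_suk} and \cite[Section 5]{chernikov_starchenko}.

\begin{lemma}\label{lem:cover}
For every box $Q$ and integer $n\geqslant1$, there are at most $3^n$ homogeneous boxes that together cover all but at most $(1-\delta^3)^n|Q|$ points of $Q$.
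\end{lemma}
\begin{proof}
From any box $U\times V\times W$ we can remove a homogeneous box $U'\times V'\times W'$ containing at least a proportion $\delta^3$ of its points. What remains is the disjoint union of the three boxes
\[
(U\setminus U')\times V\times W,\qquad U'\times(V\setminus V')\times W,\qquad U'\times V'\times(W\setminus W').
\]
Do this to $Q$, then to each of the three remaining boxes, and so on for $n$ rounds. In all we remove $1+3+\dots+3^{n-1}\leqslant3^n$ homogeneous boxes, and each round multiplies the number of remaining points by at most $1-\delta^3$.
\end{proof}

The second lemma connects homogeneous boxes with product-free sets. Define
\[
\varphi(g,x,h)=(gx,\ xh,\ gxh).
\]
This map is injective, since $\varphi(g,x,h)=(u,v,w)$ implies $g=wv^{-1}$, $h=u^{-1}w$ and $x=g^{-1}u$.

\begin{lemma}\label{lem:box}
Let $X\subseteq G\setminus\{1\}$ be finite, and let $s$ be the largest size of a product-free subset of $X$. Then a homogeneous box contains at most $s|X|^2$ points of $P=\varphi(X\times X\times X)$.
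\end{lemma}
\begin{proof}
Since $(gx)(xh)\neq gxh$ for $x\neq1$, a box contained in $R$ does not meet $P$. So consider a box $U\times V\times W$ disjoint from $R$, meaning that $UV\cap W=\varnothing$. For $g,h\in X$ let
\[
S_{g,h}=\{x\in X:\varphi(g,x,h)\in U\times V\times W\}.
\]
If $x,y\in S_{g,h}$, then $g(xy)h=(gx)(yh)$ lies in $UV$ and hence not in $W$, so $xy\notin S_{g,h}$. Thus $S_{g,h}$ is product-free, and $|S_{g,h}|\leqslant s$. Summing over $g,h\in X$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:main}
There are $c>0$ and $\varepsilon\in(0,1)$, depending only on $\delta$, such that every non-empty finite $X\subseteq G$ other than $\{1\}$ has a product-free subset with at least $\varepsilon|X|/k^c$ elements, where $k=|X^2|/|X|$.
\end{theorem}
\begin{proof}
Define $d>0$ by $1-\delta^3=3^{-1/d}$. We show that $c=3d+1$ and $\varepsilon=1/(24\cdot16^d)$ work.

Suppose first that $1\notin X$. Put $N=|X|$, let $s$ and $P$ be as in Lemma \ref{lem:box}, and let $t$ be given by Fact \ref{fact:cs}. The box
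\[
Q=X^2\times Xt\times X^2t
\]
has $k^2N^3$ points, and it contains $\varphi(g,x,h)$ whenever $g,x,h\in X$ and $xh\in Xt$. As $\varphi$ is injective, $|P\cap Q|\geqslant N^3/k$. Covering $Q$ by Lemma \ref{lem:cover} and applying Lemma \ref{lem:box} to each homogeneous box, we obtain, for all $n\geqslant1$,
\[
N^3/k\ \leqslant\ |P\cap Q|\ \leqslant\ 3^nsN^2+3^{-n/d}k^2N^3.
\]
Choose $n\geqslant 1$ with $(2k^3)^d\leqslant3^n<3(2k^3)^d$. The last term is then at most $N^3/(2k)$, and so
\[
s\ \geqslant\ \frac{N}{2k\cdot3^n}\ \geqslant\ \frac{N}{6\cdot2^dk^c},
\]
which is more than required.

If $1\in X$, we apply this last bound to $X\setminus\{1\}$, which has size at least $|X|/2$ and doubling constant at most $2k$. This gives a product-free subset of size at least $|X|/(12\cdot2^d(2k)^c)=\varepsilon|X|/k^c$.
\end{proof}

In particular, a finite $k$-approximate subgroup $X\neq\{1\}$ of $G$ has a product-free subset with at least $\varepsilon|X|/k^c$ elements.

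\section{Remarks on Theorem \ref{thm:main}}
Theorem 3.3 of \cite{stonestrom} is proved for every group in which $x_1x_2x_3=y_1y_2y_3$ has the strong Erd\H{o}s--Hajnal property. That hypothesis implies ours with the same constant: apply it to the six sets $U,V,\{1\},W,\{1\},\{1\}$, and note that the singletons cannot shrink. So Theorem \ref{thm:main} recovers the result in its full generality. Neither statement specifies the exponent, but the two proofs give different values. The proof in \cite{stonestrom} gives $9\log_2(1/\delta')+4$, where $\delta'$ is the constant of the $6$-ary relation. Ours gives $O(\delta^{-3})$, which is a weaker dependence, though on the constant of the ternary relation alone.

Besides Lemma \ref{lem:cover}, several features of the proof have precedents. Averaging over a family of product-free sets goes back to Erd\H{o}s \cite{erdos}. Triples of sets with $UV\cap W=\varnothing$ are the objects bounded by Gowers \cite{gowers}; see also \cite{kedlaya_shao}. Closest to our sets $S_{g,h}$ are the intersections $U^{-1}g\cap V\cap hW^{-1}$ in \cite[Corollary 3.2]{stonestrom}, which serve there to produce a set $Z$ with $Z^{-1}ZZ^{-1}$ small. The simplification here comes from choosing translates whose intersection is itself product-free.

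Finally, Question 3.5 of \cite{stonestrom} asks whether, for groups definable in distal structures, the density can be made independent of $k$. Our argument does not decide this, since it only guarantees that $P$ has density at least $k^{-3}$ in $Q$.

\begin{thebibliography}{99}
\small

\bibitem{babai_sos}
L. Babai and V. T. S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, \emph{European J. Combin.} 6 (1985), 101--114.

\bibitem{chernikov_starchenko}
A. Chernikov and S. Starchenko, Regularity lemma for distal structures, \emph{J. Eur. Math. Soc.} 20 (2018), 2437--2466.

\bibitem{erdos}
P. Erd\H{o}s, Extremal problems in number theory, \emph{Proc. Sympos. Pure Math.} VIII, Amer. Math. Soc. (1965), 181--189.

\bibitem{fglnp}
J. Fox, M. Gromov, V. Lafforgue, A. Naor and J. Pach, Overlap properties of geometric expanders, \emph{J. Reine Angew. Math.} 671 (2012), 49--83.

\bibitem{fox_pach_suk}
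J. Fox, J. Pach and A. Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, \emph{SIAM J. Comput.} 45 (2016), 2199--2223.

\bibitem{gowers}
W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{kedlaya_shao}
K. S. Kedlaya and X. Shao, Generalizations of product-free subsets, arXiv:0804.0687 (2008).

\bibitem{nikolov_pyber}
N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} 13 (2011), 1063--1077.

\bibitem{petridis}
G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.

\bibitem{simon}
P. Simon, Distal and non-distal NIP theories, \emph{Ann. Pure Appl. Logic} 164 (2013), 294--318.

\bibitem{stonestrom}
A. Stonestrom, Product-free sets in approximate subgroups of distal groups, arXiv:2208.10604 (2022).

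\end{thebibliography}

\end{document}
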